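\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{te}{Theorem}[section]
\newtheorem{coro}[te]{Corollary}
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}

\begin{document}

\title[Fractional parts of binary forms]{A short route to small fractional parts of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Psi$ be a real binary form of degree $k$ with no term in $x^{k-1}y$. We give a short proof that
$$\min_{\substack{0\leq x,y\leq X\\(x,y)\neq(0,0)}}\|\Psi(x,y)\|<X^{-\sigma+\epsilon}$$
for large $X$, with $\sigma=2^{2-k}$. This contains a theorem of Yeon, and the exponent is the one obtained by Cook for diagonal forms. The proof applies Weyl differencing to a single exponential sum. We also give a short proof of Yeon's bounds for large $k$.
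\end{abstract}

\maketitle

\section{Introduction}

Write $\|\theta\|$ for the distance from $\theta$ to $\Z$. The problem of finding an exponent $\sigma>0$ for which
$$\min_{1\leq x\leq X}\|\alpha x^k\|\leq X^{-\sigma+\epsilon},$$
uniformly in $\alpha\in\R$ once $X$ is large, goes back to Hardy and Littlewood \cite{HL} and was first solved by Vinogradov \cite{Vi}. Weyl differencing leads to $\sigma=2^{1-k}$, as Heilbronn \cite{He} showed for $k=2$ and Danicic \cite{Da} in general. For larger $k$ one has the better exponents $1/(k(k-1))$ of Baker \cite{Ba16} and $1/(k(\log k+8.03))$ of Br\"udern and Wooley \cite{BW}, the latter refining \cite{Wo95}.

A second variable ought to double these exponents. For the diagonal form $\alpha x^k+\beta y^k$, Cook \cite{Co} did obtain $\sigma=2^{2-k}$. Yeon \cite{Ye} admitted mixed terms with arbitrary real coefficients, treating the forms
\begin{equation}\label{form}
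\Psi(x,y)=\alpha_kx^k+\sum_{j=0}^{l}\alpha_jx^jy^{k-j}\qquad(l\leq k-2).
\end{equation}
Our purpose is to simplify the proofs of Yeon's theorems. For the first of them, the simpler argument also gives more.

\begin{te}\label{t1}
Let $k\geq2$, $0\leq l\leq k-2$ and $\epsilon>0$. If $X$ is sufficiently large in terms of $k$ and $\epsilon$, then every real form \eqref{form} satisfies
\begin{equation}\label{main}
\min_{\substack{0\leq x,y\leq X\\(x,y)\neq(0,0)}}\|\Psi(x,y)\|<X^{-\sigma+\epsilon},
\end{equation}
where $\sigma=2^{2-k}$.
\end{te}

This implies \cite[Theorem 1.1]{Ye}, which is the same statement for $l\geq1$ with the smaller exponent $\frac{l+2}{l+1}2^{1-k}$. Yeon's change of variables extends the result to a wider class of forms.

\begin{coro}\label{c1}
Let $k\geq2$ and $\epsilon>0$, and let $\varphi(x,y)=\sum_{j=0}^kc_jx^jy^{k-j}$ have integer coefficients. If $X$ is sufficiently large in terms of $k,\epsilon,c_k,c_{k-1}$, then for all real $\alpha,\alpha_0,\ldots,\alpha_{k-2}$ we have
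$$\min_{\substack{|x|,|y|\leq X\\(x,y)\neq(0,0)}}\Bigl\|\alpha\varphi(x,y)+\sum_{j=0}^{k-2}\alpha_jx^jy^{k-j}\Bigr\|<X^{-2^{2-k}+\epsilon}.$$
\end{coro}

For cubic forms, this raises the exponent $3/8$ of \cite[Corollary 1.2]{Ye} to $1/2$, the value reached by Wooley \cite{Wo99} for $\alpha\varphi(x,y)$ alone.

To state the bounds for large $k$, put
$$\rho=\rho(k,l)=\sum_{j=1}^l2^{j+1}(k-j).$$

\begin{te}\label{t2}
Let $1\leq l\leq k-2$, let $J$ be either $k(k-1)$ or $k(\log k+9)$, and suppose that $7\rho\leq J$. Then the conclusion of Theorem \ref{t1} holds with
$$\sigma=\frac{2}{J+\rho}.$$
\end{te}

Since $\rho\geq4(k-1)$, the hypothesis forces $k\geq28$. The first choice of $J$ gives \cite[Theorem 1.3]{Ye}, although that bound has since been overtaken by the result of \cite{BW} quoted above. The second gives \cite[Theorem 1.4]{Ye}, with $9k$ in place of the term $Ck\log\log k$. This small gain is due entirely to \cite{BW}.

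The proof of \cite[Theorem 1.1]{Ye} consists of a Weyl inequality in two variables, a separate theorem for diagonal forms on unequal ranges, and an induction that removes one mixed term at a time by estimating a new exponential sum. We remove no terms, and need neither of the two auxiliary results. Nor are there any ranges to balance. Section 2 explains the idea, Section 3 recalls the classical inequality of Weyl, and Section 4 proves Theorem \ref{t1} and its corollary. Theorem \ref{t2} is proved in Section 5. There we keep Yeon's induction, but a doubling argument replaces the long analysis of sums over smooth numbers in \cite[Lemma 3.2, Propositions 3.3 and 3.4, Appendix A]{Ye}.

As usual, $e(\theta)=e^{2\pi i\theta}$. The symbol $\E$ denotes the average over the integer variables in its subscript, or over all variables when there is no subscript. A bound containing $\delta$ is asserted for every $\delta>0$. Implied constants depend at most on $k$, $\epsilon$ and $\delta$. In the proofs, $X$ is a large integer.

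\section{Outline of the proof}

Like our predecessors, we detect small fractional parts with the following classical criterion \cite[Theorem 2.2]{Ba86}.

\begin{lem}\label{detect}
Let $H\in\N$, and let $\xi_1,\ldots,\xi_M$ be real numbers, not necessarily distinct, with $\|\xi_n\|\geq1/H$ for all $n$. Then
$$\E_{1\leq h\leq H}\bigl|\E_{1\leq n\leq M}\,e(h\xi_n)\bigr|\geq\frac1{6H}.$$
\end{lem}

The rest of this section is motivation only. Consider
$$\Psi(x,y)=\alpha x^3+\frac aq\,xy^2+\gamma y^3,$$
where $(a,q)=1$, $q\leq X$, and $\alpha,\gamma$ have no good rational approximations. Write $y=y_1+v$, where $v$ runs over the multiples of $q$ up to $X$. Modulo $1$, the variable $v$ appears in the last term only. The average over $v$ therefore factors out of the exponential sum, and it contributes $(X/q)^{-1/4}$. Now difference once in $x$. The last term disappears and the middle term no longer involves $x$, so the average over $y_1$ factors out in turn. Its contribution to the original sum is $q^{-1/4}$, and that of the average over $x$ is $X^{-1/4}$. The product is $X^{-1/2}$, whatever the size of $q$. The argument of \cite{Ye} uses only the better of the two factors $(X/q)^{-1/4}$ and $q^{-1/4}$, which accounts both for its case distinction and for the exponent $3/8$.

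In general we write $y$ as a sum of variables $z,v_0,\ldots,v_{k-2}$, where $v_j$ runs over a progression $V_j$ on which $\alpha_{j+1},\ldots,\alpha_{k-2}$ are negligible. After $j$ differencings in $x$, the average over $v_j$ factors out and saves a power of $|V_j|/|V_{j-1}|$. These ratios telescope.

That differencing in $x$ separates the variables was observed by Yeon \cite[Lemma 3.1]{Ye}. Shifting a variable so as to leave part of the phase unchanged is the idea behind the $q$-analogue of van der Corput's method; see Heath-Brown \cite{HB}, and \cite{Fl} for a recent application to integral binary forms. Our progressions are a simple instance of nested Bohr sets, familiar from Bourgain's work \cite{Bo}.

\section{Exponential sums in one variable}

For $1\leq m\leq k$, put
$$W_m(\theta)=\sup_{I,\,p}\frac1X\Bigl|\sum_{x\in I}e(\theta x^m+p(x))\Bigr|,$$
where $I$ runs over the subintervals of $[1,X]$ and $p$ over the real polynomials of degree less than $m$. Note that $W_m(-\theta)=W_m(\theta)\leq1$. We need Weyl's inequality in the averaged form customary in this subject, and we recall its standard proof.

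\begin{lem}\label{weyl}
Let $L\in\N$ and $1\leq Q\leq X$. Suppose that $\|q\theta\|>Q/(LX^m)$ for all integers $q$ with $1\leq q<Q$. Then
$$\E_{1\leq n\leq L}W_m(n\theta)\ll(LX)^{\delta}Q^{-2^{1-m}}.$$
\end{lem}

\begin{proof}
Differencing $m-1$ times \cite[Lemma 2.3]{Va} gives
$$W_m(n\theta)^{2^{m-1}}\ll X^{-m}\sum_{|u_1|,\ldots,|u_{m-1}|<X}\min\bigl\{X,\|m!\,nu_1\cdots u_{m-1}\theta\|^{-1}\bigr\}.$$
The terms with some $u_i=0$ contribute $O(1/X)$. Dirichlet's theorem supplies coprime $a,q$ with $1\leq q\leq LX^m/Q$ and $|q\theta-a|\leq Q/(LX^m)$, and the hypothesis forces $q\geq Q$. By the divisor bound and \cite[Lemma 2.2]{Va},
\begin{align*}
\E_nW_m(n\theta)^{2^{m-1}}
&\ll\frac1X+\frac{(LX)^{\delta/2}}{LX^m}\sum_{1\leq r\leq m!LX^{m-1}}\min\{X,\|r\theta\|^{-1}\}\\
&\ll(LX)^{\delta}\Bigl(\frac1q+\frac1X+\frac q{LX^m}\Bigr)\ll\frac{(LX)^\delta}Q.
\end{align*}
H\"older's inequality completes the proof.
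\end{proof}

\section{Proof of Theorem 1.1}

\begin{proof}[Proof of Theorem \ref{t1}]
We may take $l=k-2$ and $\epsilon<\sigma=2^{2-k}$. Put
$$H=\lfloor X^{\sigma-\epsilon}\rfloor,\qquad N=HX^{k-1}.$$
Since $\epsilon$ is arbitrarily small, it suffices to find a nonzero integer point of $[0,kX]^2$ at which $\|\Psi\|\ll1/H$. We may assume that
\begin{equation}\label{ends}
\|q\alpha_k\|>1/N\quad\text{and}\quad\|q\alpha_0\|>1/N\qquad(1\leq q<X),
\end{equation}
for otherwise $(q,0)$ or $(0,q)$ is such a point.

\medskip\noindent
\emph{Step 1: splitting the variable $y$.}
By a progression we mean a set $\{0,d,\ldots,(s-1)d\}$ with $d,s\in\N$. Let $V_{k-2}=\{0,1,\ldots,X-1\}$. For $j=k-2,\ldots,0$ in turn, let $V_{j-1}$ be a longest progression contained in
$$\{v\in V_j:\|\alpha_jv\|\leq1/N\}.$$
Write $d_j$ for the common difference of $V_j$, taken to be $1$ if $V_j=\{0\}$, and put $Q_j=|V_j|/|V_{j-1}|$. Then
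\begin{equation}\label{maximal}
\|qd_j\alpha_j\|>\frac1{N|V_{j-1}|}\qquad(1\leq q<Q_j),
\end{equation}
since otherwise $\{0,qd_j,\ldots,|V_{j-1}|qd_j\}$ would be a longer progression in the same set. Also $V_{-1}=\{0\}$ by \eqref{ends}, so that
\begin{equation}\label{telescope}
Q_0Q_1\cdots Q_{k-2}=X.
\end{equation}

For $1\leq x,z\leq X$ and $v_j\in V_j$ $(0\leq j\leq k-2)$, define
$$y_j=z+v_j+\cdots+v_{k-2},\qquad\Phi=\alpha_kx^k+\sum_{j=0}^{k-2}\alpha_jx^jy_j^{k-j}.$$
Then $1\leq y_j\leq kX$. The difference $y_0-y_j$ is a sum of $j$ elements of $V_{j-1}$, so $\|\alpha_j(y_0-y_j)\|\leq j/N$. Moreover, $x^j(y_0^{k-j}-y_j^{k-j})$ is the product of $y_0-y_j$ and an integer of size $O(X^{k-1})$. Hence
$$\|\Psi(x,y_0)-\Phi\|\ll1/H,$$
and it suffices to show that $\|\Phi\|<1/H$ for some $x,z,\mathbf v$.

\medskip\noindent
\emph{Step 2: differencing in $x$.}
Let $1\leq h\leq H$ and $|u_1|,\ldots,|u_{k-1}|<X$. Write $\Delta_uf(x)=f(x+u)-f(x)$, and put $I_0=[1,X]$ and $I_j=I_{j-1}\cap(I_{j-1}-u_j)$. For $0\leq j\leq k-1$, define
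$$F_j=\frac1X\sum_{x\in I_j}e(h\Delta_{u_1}\cdots\Delta_{u_j}\Phi),\qquad T_j=\E_{h,\mathbf u}\bigl|\E_{z,\mathbf v}F_j\bigr|.$$
By Lemma \ref{detect}, our task is to prove that $T_0<1/(6H)$.

Let $j\leq k-2$. The operator $\Delta_{u_1}\cdots\Delta_{u_j}$ annihilates the terms of $\Phi$ of degree less than $j$ in $x$, and those of degree greater than $j$ do not contain $v_j$. Thus $F_j$ depends on $v_j$ only through the factor
$$\chi_j=e\bigl(j!\,hu_1\cdots u_j\alpha_jy_j^{k-j}\bigr),$$
and so $|\E_{v_j}F_j|=|\E_{v_j}\chi_j|\,|F_j|$. We also have $|F_j|^2=X^{-1}\sum_{u_{j+1}}F_{j+1}$. With $A_j=\E\,|\E_{v_j}\chi_j|^2$, Cauchy's inequality therefore gives
\begin{equation}\label{chain}
T_j^2\leq A_j\,\E|F_j|^2\leq2A_jT_{j+1}.
\end{equation}

\medskip\noindent
\emph{Step 3: applying Weyl's inequality.}
Expand the square in $A_j$, and write the difference of the two copies of $v_j$ as $d_jw$, where $|w|<|V_j|$. The phase is then a polynomial in $z$ of degree at most $m=k-j-1\geq1$. Averaging first over $z$, we get
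$$A_j\ll\E_{h,u_1,\ldots,u_j,w}W_m(nd_j\alpha_j),\qquad n=j!\,(k-j)hu_1\cdots u_jw.$$
Put $L=k!HX^j|V_j|$. This average has $\gg L$ terms, in each of which $|n|\leq L$. The proportion with $n=0$ is $\ll1/|V_j|\leq1/Q_j$, and every other value of $n$ occurs $O(X^\delta)$ times. By \eqref{maximal}, Lemma \ref{weyl} applies with $\theta=d_j\alpha_j$ and $Q=Q_j$, whence
$$A_j\ll X^\delta Q_j^{-2^{j+2-k}}.$$
In the same way, \eqref{ends} and Lemma \ref{weyl} with $m=1$, $L=k!N$ and $Q=X$ yield
$$T_{k-1}\leq\E_{h,\mathbf u}W_1(k!\,hu_1\cdots u_{k-1}\alpha_k)\ll X^{\delta-1}.$$
It now follows from \eqref{chain} and \eqref{telescope} that
$$T_0\ll T_{k-1}^{2^{1-k}}\prod_{j=0}^{k-2}A_j^{2^{-j-1}}\ll X^\delta(XQ_0\cdots Q_{k-2})^{-2^{1-k}}=X^{\delta-\sigma}.$$
Taking $\delta=\epsilon/2$, we obtain $T_0<1/(6H)$ for large $X$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
If $c_k=0$, the form vanishes at $(1,0)$. Otherwise we follow \cite{Ye} and substitute $x=x'-c_{k-1}y'$, $y=kc_ky'$. This map is injective, and the resulting form has no term in $(x')^{k-1}y'$. Apply Theorem \ref{t1} to it, with $\epsilon/2$ in place of $\epsilon$ and $X/(k|c_k|+|c_{k-1}|)$ in place of $X$.
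\end{proof}

\section{Proof of Theorem 1.3}

Throughout this section $k$, $l$ and $J$ satisfy the hypotheses of Theorem \ref{t2}. Thus $k\geq28$ and $2^{l+1}\leq\rho\leq k^2$, so that $k-l\geq5$. We start with the known estimates for a single $k$th power.

\begin{lem}\label{minor}
For each $\delta>0$ and each large real $P$, there is a nonempty set $\mathcal A(P)\subseteq[1,P]\cap\Z$ with the following property. For every real $\theta$, either
$$\E_{x\in\mathcal A(P)}e(\theta x^k)\ll P^{\delta-1/J},$$
or there is a natural number $q\leq P^{1-1/k}$ with $\|q\theta\|\leq P^{1-k-1/k}$.
\end{lem}

\begin{proof}
For $J=k(k-1)$, take all the integers in $[1,P]$ and use the last assertion of \cite[Theorem 4]{Ba16}. For $J=k(\log k+9)$, take the $\gg P$ integers in $[1,P]$ with no prime factor above $P^\eta$, where $\eta=\eta(k,\delta)$ is small. By \cite[Theorem 3.3 and the proof of Theorem 1.1]{BW}, the bound holds unless $\|q\theta\|\leq P^{\lambda+\eta-k}$ for some $q\leq P^{\lambda+\eta}$. The number $\lambda$ defined there satisfies $1-\lambda\geq2k/J>1/k$.
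\end{proof}

The diagonal case follows by the usual argument, as in \cite[Proposition 6.2]{Ye}.

\begin{prop}\label{diagonal}
Let $H\in\N$ be large in terms of $k$ and $\epsilon$, and suppose that $H^k\leq Y\leq X$ and $H\leq(XY)^{1/J}X^{-\epsilon}$. Then for all $\alpha,\beta\in\R$ there is a nonzero integer point of $[0,X]\times[0,Y]$ at which $\|\alpha x^k+\beta y^k\|\leq1/H$.
\end{prop}

\begin{proof}
Suppose that the second alternative of Lemma \ref{minor} holds for $P=Y$ and $\theta=h\beta$, where $1\leq h\leq H$. Then $y=qh\leq Y$ and $\|\beta y^k\|\leq Y^{-1/k}\leq1/H$, so we may take the point $(0,y)$. The same applies to $P=X$ and $\theta=h\alpha$. In the remaining case, the lemma with $\delta=\epsilon/3$ gives
$$\E_{x\in\mathcal A(X),\,y\in\mathcal A(Y)}e\bigl(h(\alpha x^k+\beta y^k)\bigr)\ll X^{-\epsilon/3}/H\qquad(1\leq h\leq H),$$
and Lemma \ref{detect} supplies the required point.
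\end{proof}

The next proposition removes one mixed term. As in \cite[Lemma 3.2]{Ye}, we write $y$ as a product and apply Cauchy's inequality to the sum over a short factor. The simplification is that we do not sum over the other factor, but simply compare its values $1,2,4,\ldots$.

\begin{prop}\label{remove}
Let $1\leq j\leq l$, $m=k-j$ and $\eta>0$, and let $X$ be large in terms of $k$ and $\eta$. Let $H\geq X^\eta$ be an integer, and suppose that $D=H^{2^{j+1}m}$ satisfies $D\leq Y\leq X$. Suppose that the real form
$$g(x,y)=\alpha x^k+\beta x^jy^m+\sum_{i<j}\beta_ix^iy^{k-i}$$
satisfies $\|g(x,y)\|\geq1/H$ for $1\leq x\leq X$ and $1\leq y\leq Y$. Then there is a natural number $q\leq D$ such that
$$\|\beta x^j(qy)^m\|\leq1/H\qquad(0\leq x\leq X,\ 0\leq y\leq Y/D).$$
\end{prop}

\begin{proof}
Put $Z=72H^2$ and $R=H^{2^j+1}$. As $m\geq5$, we have $2^{j+1}+2m+4<2^{j+1}m$, and so
\begin{equation}\label{room}
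2R^2Z^{m+1}\leq D\leq Y\leq X.
\end{equation}
Fix a natural number $t\leq Y/Z$, and apply Lemma \ref{detect} to the numbers $g(x,tz)$ with $1\leq x\leq X$ and $1\leq z\leq Z$. By Cauchy's inequality,
$$\frac2Z\leq\E_{h,x}\bigl|\E_z\,e(hg(x,tz))\bigr|^2\leq\frac1Z+\max_{1\leq z'<z\leq Z}\E_hW_j\bigl(h(z^m-z'^m)t^m\beta\bigr),$$
since $\alpha x^k$ cancels when the square is expanded. The maximum is thus at least $1/Z$. If Lemma \ref{weyl} applied to it with $L=H$ and $Q=R$, it would be $O(X^\delta H^{-2-2^{1-j}})$, which is impossible for small $\delta$. So the hypothesis of that lemma fails, and there are integers $a_t,q_t$ with
\begin{equation}\label{approx}
1\leq q_t\leq RZ^m,\qquad|q_tt^m\beta-a_t|\leq R/(HX^j).
\end{equation}

When $2t\leq Y/Z$, we deduce from \eqref{room} and \eqref{approx} that
$$|q_ta_{2t}-2^mq_{2t}a_t|\leq(2^m+1)\frac{R^2Z^m}{HX^j}<1.$$
Hence the fraction $a_t/(q_tt^m)$ is the same for $t=1,2,4,\ldots$. Put $q=q_1$, and use \eqref{approx} with $t$ the largest power of $2$ not exceeding $Y/Z$. This gives
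$$\Bigl|\beta-\frac{a_1}q\Bigr|\leq\frac R{HX^j}\Bigl(\frac{2Z}Y\Bigr)^m.$$
For $0\leq x\leq X$ and $0\leq y\leq Y/D$, we conclude from \eqref{room} that
\[
\|\beta x^j(qy)^m\|\leq\frac RH\Bigl(\frac{2Zq}D\Bigr)^m\leq\frac{R^{1-m}}H\leq\frac1H.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We may take $\epsilon<\sigma/2$. Put $H=\lfloor X^{\sigma-\epsilon}\rfloor$, so that $H\geq X^{\sigma/2}$, and note that $H^\rho\leq X^{1/4}$ because $7\rho\leq J$. Suppose that $\|\Psi\|>(l+1)/H$ at every nonzero integer point of $[0,X]^2$.

Starting from $Y=X$, apply Proposition \ref{remove} for $j=l,\ldots,1$. After each application, replace $y$ by $qy$, replace $Y$ by $Y/D$, and discard the term in $x^j$. This reduces the lower bound for the fractional part by at most $1/H$. The product of the numbers $D$ is $H^\rho$, so the condition $D\leq Y$ holds at every stage. We arrive at a real number $\beta$ such that
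$$\|\alpha_kx^k+\beta y^k\|>1/H$$
at every nonzero integer point of $[0,X]\times[0,Y]$, where $Y=XH^{-\rho}$.

However, $H^k\leq H^\rho\leq Y$, and the inequality $H^{1+\rho/J}\leq X^{2/J-\epsilon}$ shows that $H\leq(XY)^{1/J}X^{-\epsilon}$. This contradicts Proposition \ref{diagonal}. The minimum in \eqref{main} is therefore at most $(l+1)/H$, and the theorem follows since $\epsilon$ is arbitrarily small.
\end{proof}

\end{document}
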